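\documentclass[centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\kg}{\mathfrak{g}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the quantization formula for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mathai and Zhang
that quantization commutes with reduction for proper cocompact Hamiltonian
actions. Cartan's formula yields a global lower bound for the Witten
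deformation of the Dirac operator, with no analysis at the nonminimal
critical points of the norm square of the moment map. We then couple the
deformed operator to the Dirac operator of the reduced space and show that
the result is invertible. The Guillemin--Sternberg conjecture for compact
groups is not assumed, and follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper gives a short proof of the quantization formula of Mathai and
Zhang \cite[Theorem 1.1]{MZ}, which extends the Guillemin--Sternberg
conjecture \cite{GS} to the noncompact setting of Hochs and Landsman
\cite{HL}.

Consider a symplectic manifold $(M,\omega)$ and a Hermitian line bundle $L$
over it, whose Hermitian connection satisfies
$\frac{\sqrt{-1}}{2\pi}(\nabla^L)^2=\omega$. Fix an almost complex
structure $J$ for which $\omega(\cdot,J\cdot)$ is a Riemannian metric. For
an integer $p\geq1$, write $D^{L^p}$ for the Spin$^c$-Dirac operator on
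$\Omega^{0,*}(M,L^p)$, and $D^{L^p}_+$ for its restriction to even forms.

A locally compact group $G$ with Lie algebra $\kg$ acts on $M$ and $L$,
preserving all these data. We assume that the action on $M$ is proper and
that $M/G$ is compact. The group need not be connected or unimodular. We
use the same letter for $V\in\kg$ and the vector field it generates. The
moment map $\mu:M\to\kg^*$ is defined by Kostant's formula for the Lie
derivative on $\Gamma(L)$,
\begin{align}\label{kostant}
L_V=\nabla^L_V-2\pi\ii\langle\mu,V\rangle .
\end{align}

Suppose that $0$ is a regular value of $\mu$ and that $G$ acts freely on
$Z=\mu^{-1}(0)$, which may be empty. The reduced space $M_G=Z/G$ is a
compact symplectic manifold. It inherits a line bundle $L_G$, an almost
complex structure, and hence Spin$^c$-Dirac operators $D^{L^p_G}$. Let
$\ind_G(D^{L^p}_+)$ be the $G$-invariant index of \cite{MZ}, whose
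definition is recalled in \S\ref{s2}.

\begin{thm}[Mathai--Zhang]\label{main}
There is an integer $p_0\geq1$ such that, for all $p\geq p_0$,
\begin{align}\label{QR}
\ind_G\left(D^{L^p}_+\right)=\ind\left(D^{L^p_G}_+\right).
\end{align}
If $\kg^*$ has an ${\rm Ad}_G$-invariant metric, then $p_0=1$ is admissible.
\end{thm}

\begin{rem}
For compact $G$, the last assertion is the Guillemin--Sternberg conjecture,
proved by Meinrenken \cite{M} using symplectic surgery. There are other
approaches through transversally elliptic operators \cite{P,PV,R} and
through the fixed point formula \cite{SV}. The closest to ours is the
analytic proof of Tian and Zhang \cite{TZ}, on which \cite{MZ} and its
generalization by Hochs and Mathai \cite{HM} are based. It has two
substantial steps. First, the deformed Laplacian is estimated locally away
from $Z$, with a separate analysis at the possibly degenerate critical
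points of $|\mu|^2$, and the local estimates are glued \cite[\S2]{TZ}.
Second, the contribution of $Z$ is identified by the localization method
of Bismut and Lebeau \cite[\S\S8--9]{BL}. The proof in \cite{MZ} refers to
these sources for the first step when $p=1$, and for the second step in all
cases.
\end{rem}

We keep the deformation and replace both steps. The first is replaced by
one identity, Lemma \ref{identity}: on subtracting a suitable square from
the deformed Laplacian, the derivatives multiplying the deformation
parameter combine into Cartan's formula. The resulting estimate holds on
all of $M$, gives both assertions of Theorem \ref{main} at once, and also
shows that approximate solutions are Gaussian near $Z$. The second step is
replaced by the injectivity of one $2\times2$ operator matrix. Apart from
elementary differential geometry, we use only local elliptic regularity
with G\aa rding's inequality, Rellich's lemma, the stability of the
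Fredholm index, and the spectrum of the harmonic oscillator on
$\mathbf{R}^k$.

\begin{rem}
Several ideas are borrowed. The deformation is that of \cite{TZ}, defined
through a family of metrics on $\kg^*$ as in \cite{HM}. The averaging in
\S\ref{s2} is close to Bunke's appendix to \cite{MZ}. Lemma \ref{identity}
is in the spirit of the Bochner--Kodaira--Nakano identity, and of Witten's
comparison of the deformed Dolbeault and de Rham Laplacians for circle
actions on K\"ahler manifolds \cite{W}, \cite[\S2]{MW}. The Gaussian map of
\S\ref{s4} comes from \cite{BL,TZ}. Comparing two indices by making a
coupled operator invertible is a known device; see \cite{Bu} for relative
index theory and \cite{FM} for Wilson--Dirac operators.
\end{rem}

In \S\ref{s2} we set up the analysis on invariant sections. The global
estimate is proved in \S\ref{s3}, and Theorem \ref{main} in \S\ref{s4}. An
example in \S\ref{s5} shows that $p_0=1$ is not always admissible.

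\section{The invariant index}\label{s2}

All bundles, connections and differential operators in this section are
$G$-equivariant. Since $M/G$ is compact, invariant tensors are bounded; we
use this throughout without comment.

Fix a smooth compactly supported function $f:M\to[0,1]$ that equals $1$ on
an open set $U$ with $GU=M$. For invariant sections of a Hermitian bundle
$E$ with connection $\nabla$, put
\[
\langle s,t\rangle=\int_M f^2\,(s,t)\,dv,\qquad
\|s\|^2=\langle s,s\rangle,\qquad \|s\|_1^2=\|s\|^2+\|\nabla s\|^2 .
\]
Let $\bH^0(E)$ and $\bH^1(E)$ be the completions of the space of smooth
invariant sections in these two norms. Every compact set is covered by
finitely many translates of $U$. Hence the norms are equivalent to the
usual Sobolev norms over any relatively compact open set containing the
support of $f$. It follows that the inclusion $\bH^1\subset\bH^0$ is
compact, that first order operators are bounded from $\bH^1$ to $\bH^0$,
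and that $\|s\|_1\leq C(\|As\|+\|s\|)$ if $A$ is elliptic of first order.

For a compactly supported section $\sigma$, set
$\Av\sigma=\int_G g\cdot\sigma\,dg$, where $dg$ is a left Haar measure.
With $\chi=f/\Av f$, every invariant section satisfies $s=\Av(\chi s)$.
Approximating $\chi s$ by smooth sections, we see that $\bH^j$ contains all
invariant sections that are locally of Sobolev class $j$.

\begin{lemma}\label{adjoint}
For each differential operator $A$ there is a differential operator
$A^\dagger$, with the same principal symbol as the formal adjoint $A^*$,
such that $\langle As,t\rangle=\langle s,A^\dagger t\rangle$ for smooth
invariant $s,t$. If $A=A^\dagger$ is elliptic of first order, then $A$ is
self-adjoint on $\bH^0$ with domain $\bH^1$, and has compact resolvent.
\end{lemma}

\begin{proof}
Let $w(x)=\int_Gf(gx)^2dg>0$. Translation by an element of $G$ multiplies
$w$ by a constant, so $A^\dagger=w^{-1}A^*w$ is equivariant. By Fubini's
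theorem and a change of variables,
\begin{align}\label{unfold}
\langle\Av\sigma,t\rangle=\int_M(\sigma,t)\,w\,dv
\end{align}
for invariant $t$. Since $A$ commutes with $\Av$, the first assertion
follows on writing $s=\Av(\chi s)$. Now let $A=A^\dagger$ be elliptic of
first order, and let $t$ lie in the domain of its Hilbert space adjoint.
Testing against the sections $\Av\sigma$ and using (\ref{unfold}), we find
that the distribution $At$ belongs to $\bH^0$. Local elliptic regularity
gives $t\in\bH^1$. Thus $A$ is self-adjoint, and its resolvent is compact
because $\bH^1\subset\bH^0$ is compact.
\end{proof}

From now on $E=\Lambda^{0,*}(T^*M)\otimes L^p=E_+\oplus E_-$, and $\nabla$
is an invariant Hermitian connection on $E$ preserving the degree. Let $d$
be the exterior covariant derivative on $L^p$-valued forms. Its components
of bidegrees $(1,0)$ and $(0,1)$ are denoted $\partial$ and $\db$. Set
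\[
D=\db+\db^{\,\dagger}\quad\hbox{on }\Omega^{0,*}(M,L^p).
\]
Then $D=D^\dagger$, and $\sqrt2\,D-D^{L^p}$ has order zero.

Let $P_f$ be the orthogonal projection of $L^2(M,E)$ onto $f\bH^0(E)$. By
definition \cite[\S2]{MZ}, $\ind_G(D^{L^p}_+)$ is the index of
\[
P_fD^{L^p}_+:f\bH^1(E_+)\longrightarrow f\bH^0(E_-).
\]
The commutator $[D^{L^p},f]$ is a compactly supported bundle map. So the
identification $s\mapsto fs$ turns this operator into $\sqrt2\,D_+$ plus an
operator bounded on $\bH^0$, which is compact as an operator on $\bH^1$. By
Lemma \ref{adjoint}, the index is therefore well defined, and
\begin{align}\label{index}
\ind_G\left(D^{L^p}_+\right)=\ind(D+B)_+
=\dim\Ker(D+B)_+-\dim\Ker(D+B)_-
\end{align}
for every bounded, odd, self-adjoint operator $B$ on $\bH^0(E)$.

\section{A global estimate for the deformed operator}\label{s3}

Let $V_1,\dots,V_k$ be a basis of $\kg$. Put
$\mu_a=\langle\mu,V_a\rangle$, and let $\iota_a$ be contraction by $V_a$.
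Formula (\ref{kostant}) and the invariance of $\nabla^L$ give
$d\mu_a=\iota_a\omega$, so the gradient of $\mu_a$ is $JV_a$. Combining
(\ref{kostant}) with Cartan's formula, we get
\begin{align}\label{cartan}
(d\iota_a+\iota_ad)s=2\pi\ii p\,\mu_as
\end{align}
for every invariant $L^p$-valued form $s$.

Let $r$ be the normal projection onto $Z$ of an invariant tubular
neighborhood. Choose an invariant metric $h=(h_{ab})$ on the bundle
$M\times\kg^*$ that is constant along the fibres of $r$ near $Z$. To obtain
one, average any metric, pull its restriction to $Z$ back by $r$, and patch
the two with an invariant cut-off function. If $\kg^*$ has an
${\rm Ad}_G$-invariant metric, we take this constant metric for $h$. Define
\begin{gather*}
\varphi_a=\sum_bh_{ab}\mu_b,\qquad \kappa=\sum_a\varphi_aV_a,\qquad
\alpha=\sum_a\varphi_a\,d\mu_a,\\
|\mu|^2=\sum_a\varphi_a\mu_a,\qquad
|\iota s|^2=\sum_{a,b}h_{ab}(\iota_as,\iota_bs).
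\end{gather*}
The vector field $\kappa$ and the one-form $\alpha$ are invariant, and
$\alpha$ is the metric dual of $J\kappa$. We write $\|\mu s\|$ and
$\|\kappa s\|$ for the norms of $|\mu|s$ and $|\kappa|s$.

For the rest of the paper $T\geq1$. The constants implied by $\lesssim$ and
$O(\cdot)$ may depend on $p$, but not on $T$ or on the sections involved.

The action is free near $Z$, so $|\kappa|$ and $|\mu|$ are comparable
there. Outside any invariant neighborhood of $Z$, $|\mu|$ has a positive
lower bound. Also, $\nabla_V-L_V$ is a bundle map depending linearly on
$V\in\kg$. Hence, with $C_1$ independent of $p$,
\begin{align}\label{pointwise}
|\mu|\leq C_1\left(|\kappa|+|\mu|^2\right),\qquad
|\nabla_\kappa s|\lesssim|\mu|\,|s|\quad\hbox{for invariant }s.
\end{align}

On forms of type $(0,*)$ one has $\iota_{Jv}=-\ii\iota_v$ for any tangent
vector $v$. The endomorphism
\[
\Theta=\alpha^{0,1}\wedge{}+\iota_{J\kappa}
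=\alpha^{0,1}\wedge{}-\ii\iota_\kappa
\]
of $E$ is odd and self-adjoint, with $\Theta^2=\frac12|\kappa|^2$. It
equals $\sqrt{-1}/\sqrt2$ times Clifford multiplication by $\kappa$. Set
\[
D_T=D+T\Theta,\qquad \partial_T=\partial+T\alpha^{1,0}\wedge{},\qquad
\nabla_T=\nabla+T\alpha\otimes{}.
\]

\begin{lemma}\label{identity}
Every invariant $s\in\Omega^{0,*}(M,L^p)$ satisfies
\begin{multline}\label{id}
\|D_Ts\|^2-\|\partial_Ts\|^2=\|Ds\|^2-\|\partial s\|^2\\
+2T\re\left\langle(\db\alpha^{0,1})\wedge s
-\ii(d\iota_\kappa+\iota_\kappa d)s,\ s\right\rangle .
\end{multline}
\end{lemma}

\begin{proof}
Expand the left side in powers of $T$. The quadratic terms cancel, since
$|\Theta s|^2=\frac12|\kappa|^2|s|^2=|\alpha^{1,0}\wedge s|^2$. For the
linear terms, we have
\begin{align*}
\re\langle Ds,\Theta s\rangle
&=\re\left\langle(\db\Theta+\Theta\db)s,s\right\rangle
=\re\left\langle(\db\alpha^{0,1})\wedge s
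-\ii(\db\iota_\kappa+\iota_\kappa\db)s,s\right\rangle,\\
\langle\partial s,\alpha^{1,0}\wedge s\rangle
&=\langle\iota_{J\kappa}\partial s,s\rangle
=\left\langle\ii\iota_\kappa\partial s,s\right\rangle .
\end{align*}
The last equality holds because only the contraction of the $(1,0)$ factor
of $\partial s$ pairs with $s$. Now subtract. The forms
$(\db\iota_\kappa+\iota_\kappa\db+\iota_\kappa\partial)s$ and
$(d\iota_\kappa+\iota_\kappa d)s$ have the same component of type $(0,*)$:
the only other part of $ds$ has type $(2,*)$, and one contraction cannot
bring it to type $(0,*)$. This gives (\ref{id}).
\end{proof}

\begin{prop}\label{estimate}
There is an integer $p_0\geq 1$, equal to $1$ if $h$ is constant, such that
for $p\geq p_0$ and all invariant $s\in\Omega^{0,*}(M,L^p)$,
\begin{align}\label{est}
\|\nabla_Ts\|^2+T\|\mu s\|^2+T\|\iota s\|^2\lesssim
\|D_Ts\|^2+\sqrt T\,\|s\|^2 .
\end{align}
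\end{prop}

\begin{proof}
All errors will be bounded by
$e(s)=\|s\|\left(\|s\|_1+T\|\kappa s\|\right)$, so we estimate this first.
By the Clifford relations, $D\Theta+\Theta D+\ii\nabla_\kappa$ has order
zero. With (\ref{pointwise}), this gives
\[
\|D_Ts\|^2=\|Ds\|^2+\tfrac12T^2\|\kappa s\|^2+O\left(T\|s\|^2\right).
\]
By G\aa rding's inequality,
$\|s\|_1+T\|\kappa s\|\lesssim\|D_Ts\|+\sqrt T\|s\|$. Therefore
\begin{align}\label{error}
e(s)\lesssim\|D_Ts\|^2+\sqrt T\,\|s\|^2 .
\end{align}
Note also that if $A$ is any of $D,\partial,\nabla^{1,0},\nabla^{0,1}$,
acting on sections of $E$, then $A^\dagger A$ has principal symbol
$\frac12|\xi|^2$. The corresponding four numbers $\|As\|^2$ thus agree up
to $O(e(s))$.

We now evaluate the last term of (\ref{id}). Since
$\iota_\kappa=\sum_a\varphi_a\iota_a$, formula (\ref{cartan}) gives
\[
-\ii(d\iota_\kappa+\iota_\kappa d)s
=2\pi p\,|\mu|^2s-\ii\sum_ad\varphi_a\wedge\iota_as .
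\]
Here $d\varphi_a=\sum_b(h_{ab}\,d\mu_b+\mu_b\,dh_{ab})$. The first summand
contributes $|\iota s|^2$ to the pointwise product with $s$, because
\[
\left(-\ii d\mu_b\wedge\iota_as,\,s\right)
=\left(-\ii\iota_as,\,\iota_{JV_b}s\right)=(\iota_as,\iota_bs).
\]
Next, $\db\alpha^{0,1}=(d\alpha)^{0,2}-(d\alpha^{1,0})^{0,2}$. The second
term is the Nijenhuis tensor applied to $\alpha^{1,0}$, so it is
$O(|\kappa|)$. For the first, the symmetry of $h$ gives
$d\alpha=\sum_{a,b}\mu_b\,dh_{ab}\wedge d\mu_a$. Collect the terms
containing $dh$ into
\[
R=\sum_{a,b}\mu_b\left((dh_{ab}\wedge d\mu_a)^{0,2}\wedge{}
-\ii(dh_{ab})^{0,1}\wedge\iota_a\right).
\]
Then (\ref{id}) becomes
\begin{align}\label{squares}
\|D_Ts\|^2=\|\partial_Ts\|^2
+2T\left(2\pi p\|\mu s\|^2+\|\iota s\|^2+\re\langle Rs,s\rangle\right)
+O(e(s)).
\end{align}

The endomorphism $R$ acts only on the factor $\Lambda^{0,*}(T^*M)$, and is
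the contraction of $\mu$ with an invariant tensor. Hence
$|R|\leq C_0|\mu|$, where $C_0$ is independent of $p$, and $C_0=0$ if $h$
is constant. By (\ref{pointwise}),
\begin{align}\label{absorb}
T\left\langle|\mu|s,s\right\rangle\leq C_1T\|\mu s\|^2+C_1e(s).
\end{align}
Let $p_0$ be the least positive integer with $2\pi p_0>C_0C_1$. For
$p\geq p_0$, (\ref{squares}) and (\ref{absorb}) imply
\begin{align}\label{half}
\|\partial_Ts\|^2+T\|\mu s\|^2+T\|\iota s\|^2\lesssim\|D_Ts\|^2+e(s).
\end{align}

It remains to replace $\partial_T$ by $\nabla_T$. Under the identification
$\Lambda^{1,*}=\Lambda^{1,0}\otimes\Lambda^{0,*}$, the difference
$\nabla_T^{1,0}-\partial_T$ is a bundle map independent of $T$. So
(\ref{half}) also bounds $\|\nabla^{1,0}_Ts\|^2$. Expanding in $T$ and using
$(J\kappa)^{0,1}-(J\kappa)^{1,0}=-\ii\kappa$, we find
\[
\|\nabla_T^{0,1}s\|^2-\|\nabla_T^{1,0}s\|^2
=\|\nabla^{0,1}s\|^2-\|\nabla^{1,0}s\|^2
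-2T\re\left\langle\ii\nabla_\kappa s,s\right\rangle .
\]
The right side is $O(T\|\mu s\|^2+e(s))$ by (\ref{pointwise}) and
(\ref{absorb}). Now (\ref{est}) follows from (\ref{half}) and
(\ref{error}).
\end{proof}

\section{The geometric quantization formula}\label{s4}

Fix $p\geq p_0$. If $Z$ is empty, then $|\mu|$ has a positive lower bound,
and (\ref{est}) shows that $D_T$ is injective for large $T$. By
(\ref{index}), both sides of (\ref{QR}) vanish. We may therefore assume
that $Z$ is not empty.

Along $Z$ there is an orthogonal splitting
\[
TM|_Z=T^H\oplus{\rm span}\{V_a\}\oplus{\rm span}\{JV_a\},
\]
whose last summand is normal to $Z$. The bundle $T^H$, with its metric and
complex structure, is the pullback of $TM_G$. Consequently the subbundle
\[
F=\bigcap_a\Ker\iota_a=\Lambda^{0,*}(T^H)^*\otimes L^p\ \subset\ E|_Z
\]
is the pullback of $E_G=\Lambda^{0,*}(T^*M_G)\otimes L_G^p$. Let
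$D_G=D^{L_G^p}/\sqrt2$, acting on sections of $E_G$.

Choose $\varepsilon>0$ small. By the inverse function theorem and
cocompactness, $(r,\mu)$ identifies $W=\{|\mu|<2\varepsilon\}$
equivariantly with
\[
\{(y,z)\in Z\times\kg^*:\ |z|_{h(y)}<2\varepsilon\}.
\]
Thus $W/G$ is a ball bundle in the Euclidean vector bundle
$N=(Z\times\kg^*)/G$ over $M_G$. Since $h$ is constant along the fibres of
$r$, we have $|\mu|=|z|$. Moreover
\begin{align}\label{alpha}
\alpha=\tfrac12d|z|^2-\tfrac12\sum_{a,b}\mu_a\mu_b\,dh_{ab},
\end{align}
where the last term is $O(|z|^2)$ and vanishes on vectors tangent to the
fibres of $r$.

Identify $E_{(y,z)}$ with $E_y$ by parallel transport along
$t\mapsto(y,tz)$. An invariant section over $W$ is then, on each fibre of
$W/G\to M_G$, a function of $z$ with values in a fixed space $E_y$. The
measure $f^2dv$ pushes forward to a smooth positive density on $W/G$. So
for sections supported in $\{|z|\leq\varepsilon\}$, the quantity $\|s\|^2$
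is comparable to $\int_{M_G}\int_{N_x}|s|^2\,dz\,dx$.

For a section $u$ of $E_G$, let $\widetilde u$ be the corresponding
$F$-valued invariant section over $W$ that is independent of $z$. Fix a
smooth function $\rho=\rho(|z|)$ with values in $[0,1]$, equal to $1$ near
$Z$ and supported in $\{|z|\leq\varepsilon\}$. Define
\[
\Phi:L^2(M_G,E_G)\to\bH^0(E),\qquad \Phi u=\gamma\rho\,\widetilde u,
\qquad \gamma=T^{k/4}e^{-T|z|^2/2}.
\]
This map depends on $T$. It preserves the degree, and it maps the first
Sobolev space of $M_G$ continuously into $\bH^1(E)$.

\begin{lemma}\label{gauss}
For all sufficiently large $T$, and all $u$ and $s$ in the respective first
Sobolev spaces,
\begin{gather}
\|u\|\lesssim\|\Phi u\|\lesssim\|u\|,\label{g1}\\
\|(D_T\Phi-\Phi D_G)u\|\lesssim\|u\|+T^{-1/2}\|D_Gu\|,\label{g2}\\
\|s\|\lesssim\|\Phi^*s\|+T^{-1/2}\|D_Ts\|.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
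By density we may take $u$ and $s$ smooth. Rescaling $z$ shows that
$\int\gamma^2\rho^2dz$ is comparable to $1$, which proves (\ref{g1}), and
that
\begin{align}\label{moments}
\int\gamma^2|z|^{2j}dz\lesssim T^{-j}\qquad(j=0,1,2).
\end{align}

To prove (\ref{g2}), recall that
$[D,\psi]=(d\psi)^{0,1}\wedge{}-\iota_{{\rm grad}\,\psi}$ for a real
function $\psi$. Applying this to $\gamma$ and using (\ref{alpha}), we get
\[
D_T\Phi u=\gamma\left(D(\rho\widetilde u)
+2T\rho\,\iota_{J\kappa}\widetilde u+O\left(T|z|^2|u|\right)\right).
\]
Each $\iota_a\widetilde u$ vanishes at $z=0$, and so does each $\varphi_a$.
Hence $\iota_{J\kappa}\widetilde u=O(|z|^2|u|)$. Next, a covector on $M_G$
pulls back, at a point of $Z$, to a covector that annihilates all $V_a$ and
$JV_a$. Its Clifford action preserves $F$ and agrees there with the
Clifford action on $E_G$. So the first order operator
$u\mapsto D(\rho\widetilde u)-\rho\,\widetilde{D_Gu}$ has vanishing
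principal symbol at $z=0$. Altogether, on the support of $\rho$,
\[
|(D_T\Phi-\Phi D_G)u|\lesssim
\gamma\left((1+T|z|^2)|u|+|z|\,|\nabla u|\right).
\]
Now (\ref{g2}) follows from (\ref{moments}) and G\aa rding's inequality on
$M_G$.

For (\ref{g3}), put $\delta=T^{-1/2}\|D_Ts\|+T^{-1/4}\|s\|$. Proposition
\ref{estimate} says that
\begin{align}\label{delta}
T^{-1/2}\|\nabla_Ts\|+\|\mu s\|+\|\iota s\|\lesssim\delta .
\end{align}
Let $\Pi:E_y\to F_y$ be the orthogonal projection, and let $v=\rho\Pi s$,
extended by zero to $N$. The harmonic oscillator
\[
\sum_j(\partial_{z_j}+Tz_j)^*(\partial_{z_j}+Tz_j)
=-\sum_j\partial_{z_j}^2+T^2|z|^2-kT
\]
on $\mathbf{R}^k$ has kernel $\mathbf{C}\gamma$, and the rest of its
spectrum lies in $[2T,\infty)$. Let $\gamma\widetilde u$, with
$u\in\Gamma(E_G)$, be the fibrewise orthogonal projection of $v$ onto
$\gamma F_y$. In orthonormal coordinates on each fibre $N_x$,
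\[
2T\int_{N_x}|v-\gamma\widetilde u|^2dz\leq
\sum_j\int_{N_x}|(\partial_{z_j}+Tz_j)v|^2dz .
\]
By (\ref{alpha}), $\alpha(\partial_{z_j})=z_j$, so
$|(\partial_{z_j}+Tz_j)v|\lesssim|\nabla_Ts|+|s|$ on the support of $\rho$.
Integrating over $M_G$ and using (\ref{delta}), we obtain
\[
\|\rho^2\Pi s-\Phi u\|=\|\rho(v-\gamma\widetilde u)\|\lesssim\delta .
\]
On the other hand, $1-\rho^2\lesssim|\mu|$ on $M$. On the support of $\rho$
we have $|s-\Pi s|\lesssim|\iota s|+|z|\,|s|$, because $F_y$ is the common
kernel of the $\iota_a$ at $z=0$. Thus (\ref{delta}) also gives
$\|s-\rho^2\Pi s\|\lesssim\delta$, and so $\|s-\Phi u\|\lesssim\delta$.

The range of $\Phi$ is closed by (\ref{g1}). Let $\Phi u_0$ be the
orthogonal projection of $s$ onto it. Then
$\|\Phi u_0\|^2=\langle\Phi^*s,u_0\rangle\lesssim\|\Phi^*s\|\,\|\Phi u_0\|$,
and therefore
\[
\|s\|\leq\|\Phi u_0\|+\|s-\Phi u\|\lesssim\|\Phi^*s\|+\delta .
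\]
For large $T$ the term $T^{-1/4}\|s\|$ in $\delta$ is absorbed by the left
side, which proves (\ref{g3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reverse the grading of $E_G$. On $\bH^0(E)\oplus L^2(M_G,E_G)$, the
operator
\[
A_T=\begin{pmatrix}D_T&\sqrt T\,\Phi\\ \sqrt T\,\Phi^*&-D_G\end{pmatrix}
\]
is then odd and self-adjoint. It is a bounded perturbation of
$D\oplus(-D_G)$, which has compact resolvent. By (\ref{index}),
\[
\dim\Ker(A_T)_+-\dim\Ker(A_T)_-
=\ind_G\left(D_+^{L^p}\right)-\ind\left(D_+^{L^p_G}\right).
\]
So it suffices to show that $A_T$ is injective for large $T$.

Suppose that $A_T(s,u)=0$, that is,
\[
D_Ts=-\sqrt T\,\Phi u,\qquad D_Gu=\sqrt T\,\Phi^*s .
\]
Put $X^2=\|\Phi u\|^2+\|\Phi^*s\|^2$. Lemma \ref{gauss} gives
$\|u\|\lesssim X$, $\|s\|\lesssim X$ and
$\|(D_T\Phi-\Phi D_G)u\|\lesssim X$. Hence
\[
\sqrt T\,X^2=\langle\Phi^*s,D_Gu\rangle-\langle D_Ts,\Phi u\rangle
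=-\left\langle s,(D_T\Phi-\Phi D_G)u\right\rangle\lesssim X^2 .
\]
For large $T$ this forces $X=0$, and so $s=0$ and $u=0$. This proves
(\ref{QR}) for all $p\geq p_0$. When $\kg^*$ has an ${\rm Ad}_G$-invariant
metric, $h$ is constant, and $p_0=1$ by Proposition \ref{estimate}.
\end{proof}

\section{An example}\label{s5}

The tensor power was needed only to dominate the term $R$ in
(\ref{squares}), and in general it cannot be dispensed with. Let
$G=PSL_2(\mathbf{R})$ act on the hyperbolic plane $M$. Take
$L=\Lambda^{1,0}(T^*M)$, whose curvature form $\omega$ is a positive
multiple of the area form. The circle stabilizing a point acts nontrivially
on the fibre of $L$ there. By (\ref{kostant}), $\mu$ has no zeros, and the
right side of (\ref{QR}) is $0$. For $p=1$, the bundle $E_+=L$ has no
nonzero invariant section, while the invariant sections of
$E_-=\Lambda^{1,1}(T^*M)$ are the multiples of $\omega$. Hence
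$\ind_G(D^L_+)=-1$.

\end{document}
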